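# A short proof of the collapsing theorem for Frobenius twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a formula for the derived right adjoint of the Frobenius twist on strict polynomial functors: apply Troesch's differential, then Frobenius contraction. On a twisted functor the differential vanishes. This proves Chałupnik's theorem on Ext groups between Frobenius twists, in its natural, derived form. The proof uses no universal classes, no bifunctor cohomology and no earlier Ext computation.

## 1. Introduction

Let $k$ be any field of characteristic $p>0$. Let $\mathcal P_d$ be the category of homogeneous strict polynomial functors of degree $d$ on finite-dimensional $k$-vector spaces. Write $G^{(r)}(V)=G(V^{(r)})$ for the $r$-th Frobenius twist of $G$.

For a finite-dimensional space $U$, put $G_U(V)=G(U\otimes V)$. A grading of $U$ is an action of $\mathbb G_m$, so it induces a grading $G_U=\bigoplus_t G_U^t$. Let $A_r$ be the graded space that is one-dimensional in degrees $0,2,\dots,2p^r-2$ and zero elsewhere. We regard $G_{A_r}$ as a complex with zero differential, and we take the total complex when $G$ is itself a complex.

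The *derived Kan extension* $\mathbf K_r\colon D^b(\mathcal P_{p^rd})\to D^b(\mathcal P_d)$ is the right adjoint of $G\mapsto G^{(r)}$. We reprove the following theorem, which contains Touzé's collapsing conjecture [T2, Conjecture 8.1].

**Theorem 1** (Chałupnik [C, Theorem 3.2 and Corollary 3.7]). *For every $r\ge0$ there is an isomorphism*
$$\mathbf K_r(G^{(r)})\cong G_{A_r},$$
*natural in $G\in D^b(\mathcal P_d)$. Consequently there are isomorphisms, natural in $F,G\in\mathcal P_d$,*
$$\operatorname{Ext}^m_{\mathcal P_{p^rd}}(F^{(r)},G^{(r)})\cong\bigoplus_{s+t=m}\operatorname{Ext}^s_{\mathcal P_d}(F,G^t_{A_r}).$$

### Earlier proofs

The known proofs follow two routes.

The first starts from Touzé's universal classes, whose constructions [T1, T3] rest on Troesch's resolutions of twisted symmetric powers [Tr]. Chałupnik [C] transports these classes through a spectral sequence of bifunctors and builds a map from them. He shows that it is an isomorphism using Ext computations from [FS] and from his own earlier work. Touzé [T4] gives another deduction from the universal classes, which avoids the adjoint.

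The second route is more direct and is due to Touzé [T3]. Using Troesch's resolutions, he shows that a certain complex of bifunctors becomes formal after one more twist. He then removes that twist by comparing spectral sequences. This step needs the twist injectivity theorem of Cline, Parshall and Scott [CPS], and the comparison of bifunctor Ext groups with those of $GL_n\times GL_m$. It gives the Ext formula, a priori without naturality. Van der Kallen's lectures [vdK] treat the derived statement along this route.

### What is new

We compute $\mathbf K_1$ on all objects, twisted or not. Section 3 attaches to each $F\in\mathcal P_{pd}$ an explicit finite complex $TF$ in $\mathcal P_{pd}$. Section 4 constructs an exact functor $\phi\colon\mathcal P_{pd}\to\mathcal P_d$ with $\phi(G^{(1)})\cong G$.

**Theorem 2.** *Naturally in $F\in D^b(\mathcal P_{pd})$,*
$$(\mathbf K_1F)^{(1)}\cong TF\qquad\text{and}\qquad \mathbf K_1F\cong\phi(TF).$$

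The definition of $T$ gives $T(G^{(1)})=(G_{A_1})^{(1)}$. So Theorem 2 yields Theorem 1 for $r=1$, and the general case follows by iteration.

To my knowledge, Theorem 2 and this deduction are new. The idea of using the adjoint is Chałupnik's, and the idea of twisting once more is Touzé's. Two changes shorten the argument.

1. We apply Troesch's construction to every functor, in particular to $G^{(1)}$ itself. There is then no need to pass from symmetric powers to general $G$ through bifunctors.
2. We remove the extra twist by applying an exact functor. This replaces twist injectivity, the Ext comparison theorem and the spectral sequences, and it makes naturality automatic.

The two ingredients, Lemmas 4 and 6, are known, and both are proved here in full. Beyond elementary algebra, we quote only the foundational facts listed next.

## 2. Preliminaries

Facts (F1) and (F2) are in [FS, §§2–3]. For (F3), see [M, §§1.9 and 2.1].

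**(F1) Yoneda lemma.** The functors $\Gamma^{d,V}=\Gamma^d(\operatorname{Hom}(V,-))$ are projective generators of $\mathcal P_d$, and $\operatorname{Hom}(\Gamma^{d,V},G)=G(V)$. Dually, the functors $S^d_U$ are injective, every object embeds in a finite sum of them, and
$$\operatorname{Hom}(G,S^d_U)\xrightarrow{\ \sim\ }G(U^*)^*,\qquad f\mapsto \mathrm{ev}\circ f_{U^*}.$$
Here $\mathrm{ev}\colon S(U\otimes U^*)\to k$ is the algebra map extending the pairing.

**(F2)** For $n\ge d$, evaluation at $k^n$ is an equivalence from $\mathcal P_d$ to the finite-dimensional polynomial $GL_n$-modules of degree $d$. Under evaluation, the twist becomes pullback along $\mathrm{Fr}\colon(g_{ij})\mapsto(g_{ij}^p)$.

**(F3)** Let $u$ be a finite-dimensional Hopf algebra. For any $u$-module $M$, the module $u\otimes M$ with the diagonal action is free on any basis of $1\otimes M$. The invariants of the left regular module $u$ form a line.

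We also use the Poincaré–Birkhoff–Witt (PBW) basis of a restricted enveloping algebra.

Twisting a graded space multiplies its degrees by $p$. With this convention there are natural graded identifications
$$(G^{(s)})_U=(G_{U^{(s)}})^{(s)},\qquad (G_U)_{U'}=G_{U\otimes U'}.\tag{1}$$

### The adjoint

The twist $\mathcal P_d\to\mathcal P_{pd}$ is exact. It has the right adjoint
$$(KF)(V)=\operatorname{Hom}\big((\Gamma^{d,V})^{(1)},F\big).$$
Indeed, $\operatorname{Hom}(G,KF)=\operatorname{Hom}(G^{(1)},F)$ holds naturally for $G=\Gamma^{d,V}$ by (F1), and then for all $G$ by taking presentations. Write $\varepsilon\colon(KF)^{(1)}\to F$ for the counit.

The right derived functor $\mathbf K=RK$ is right adjoint to the twist on bounded below derived categories. We will see in Section 5 that it preserves bounded complexes, so that $\mathbf K_r$ is the $r$-fold iterate of $\mathbf K$.

Let $\iota\colon S(W^{(1)})\to S(W)$ be the injective algebra map $w^{(1)}\mapsto w^p$.

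**Lemma 3.** *We have $K(S^{pd}_U)=S^d_{U^{(1)}}$, and the counit is*
$$\iota\colon S^d((U\otimes V)^{(1)})\to S^{pd}(U\otimes V).$$

*Proof.* We must show that for every $G\in\mathcal P_d$ the map
$$\operatorname{Hom}(G,S^d_{U^{(1)}})\to\operatorname{Hom}(G^{(1)},S^{pd}_U),\qquad f\mapsto\iota\circ f^{(1)},$$
is bijective. By (F1), both sides are $G((U^*)^{(1)})^*$. Since $\langle u^{(1)},\xi^{(1)}\rangle=\langle u,\xi\rangle^p$, we have $\mathrm{ev}\circ\iota=\mathrm{ev}$. So the map is the identity of that space. ∎

## 3. The Troesch complex of an arbitrary functor

Let $X$ have basis $x_0,\dots,x_{p-1}$, with $x_i$ in degree $i$. Define $\partial\in\mathfrak{gl}(X)$ by $\partial x_i=x_{i+1}$, where $x_p=0$.

For $F\in\mathcal P_{pd}$, the group scheme $GL(X)$ acts on $F_X$, naturally in $F$. Differentiating gives an action of the restricted Lie algebra $\mathfrak{gl}(X)$. Hence $\partial$ induces an endomorphism of $F_X$ that has degree $1$, is natural in $F$, and satisfies $\partial^p=0$. Define
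$$TF=\Big(F_X^0\xrightarrow{\ \partial\ }F_X^1\xrightarrow{\partial^{p-1}}F_X^p\xrightarrow{\ \partial\ }F_X^{p+1}\xrightarrow{\partial^{p-1}}F_X^{2p}\to\cdots\Big).$$
Thus $T^{2j}F=F_X^{pj}$ and $T^{2j+1}F=F_X^{pj+1}$ for $j\ge0$. In particular $T^0F=F_{kx_0}=F$.

Each $T^i$ is an exact functor, and $T^i=0$ for $i>2d(p-1)$. We extend $T$ to complexes by taking total complexes. It preserves quasi-isomorphisms and boundedness.

### Twisted functors

On $(G^{(1)})_X=(G_{X^{(1)}})^{(1)}$, the group $GL(X)$ acts through its Frobenius morphism. So $\partial$ acts as zero, and all degrees are divisible by $p$. Match the basis vector $x_i^{(1)}$, of degree $pi$, with the basis vector of $A_1$ of degree $2i$. This identifies $G_{X^{(1)}}^{pj}$ with $G_{A_1}^{2j}$. We obtain a natural identification of complexes
$$T(G^{(1)})=(G_{A_1})^{(1)}.\tag{2}$$
By naturality, (2) also holds when $G$ is a complex.

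### Injective functors

Let $R=k[\partial]/(\partial^p)$, a Hopf algebra with $\partial$ primitive. The following lemma is Troesch's theorem for a single twist [Tr]. The proof is the classical Koszul periodicity argument for a cyclic group of order $p$ (compare [AF]).

**Lemma 4.** *Let $W$ be a finite-dimensional space, identified with $x_0\otimes W\subset X\otimes W$. As a graded $R$-module, $S^{pd}(X\otimes W)$ is the direct sum of a free module and the trivial module $\iota(S^d(W^{(1)}))$, which lies in degree $0$.*

*Proof.* For a finite-dimensional $R$-module $M$, let $b(M)$ be the number of Jordan blocks of $\partial$ of size less than $p$. If $0\to M'\to P\to M\to0$ is exact and $P$ is free, then $b(M')=b(M)$. This follows from Schanuel's lemma and the exact sequences
$$0\to R/(\partial^{p-j})\to R\to R/(\partial^j)\to0.$$

The module $X$ is free of rank one. For $0<i<p$, the module $\Lambda^iX$ is a direct summand of $X^{\otimes i}$, so it is free by (F3). The module $\Lambda^pX$ is trivial. For $m>0$, consider the exact Koszul complex
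$$0\to\Lambda^pX\otimes S^{m-p}X\to\cdots\to\Lambda^1X\otimes S^{m-1}X\to S^mX\to0,$$
where negative symmetric powers are zero. By (F3), all its terms except the two outer ones are free. Hence $b(S^mX)=b(S^{m-p}X)$. It follows that $b(S^mX)$ is $1$ if $p\mid m$, and $0$ otherwise.

If $p\mid m$, then $kx_0^m$ is a trivial direct summand of $S^mX$, with complement the part of positive degree. That complement must therefore be free. So
$$S(X)=k[x_0^p]\oplus P,$$
where $P$ is free and is spanned by the remaining monomials.

A basis of $W$ identifies $S(X\otimes W)$ with $S(X)^{\otimes\dim W}$, and $\iota(S(W^{(1)}))$ with $k[x_0^p]^{\otimes\dim W}$. Every other summand of the expanded tensor product has a factor $P$, so it is free by (F3). Now take the part of polynomial degree $pd$. ∎

Since $\partial$ is natural and vanishes on twisted functors, it kills the image of the counit $\varepsilon\colon(KF)^{(1)}\to F=T^0F$. Thus $\varepsilon$ is a natural chain map $(KF)^{(1)}\to TF$.

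**Proposition 5.** *If $J$ is a bounded below complex of injectives of $\mathcal P_{pd}$, then $\varepsilon\colon(KJ)^{(1)}\to TJ$ is a quasi-isomorphism.*

*Proof.* First let $J=S^{pd}_U$. Evaluate at $V$ and put $W=U\otimes V$, so that $J_X(V)=S^{pd}(X\otimes W)$. By Lemma 3, $\varepsilon$ is the inclusion of the trivial summand in Lemma 4. On the free summand we have $\ker\partial=\operatorname{im}\partial^{p-1}$ and $\ker\partial^{p-1}=\operatorname{im}\partial$. So the free summand contributes an acyclic complex to $TJ(V)$, and $\varepsilon$ is a quasi-isomorphism.

Every injective is a summand of a finite sum of functors $S^{pd}_U$, so the claim holds for a single injective. For a complex $J$, the map $\varepsilon$ comes from a map of double complexes that is a quasi-isomorphism on each column. Both double complexes are bounded below in both directions, so the map of total complexes is a quasi-isomorphism. ∎

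## 4. An exact left inverse to the twist

**Lemma 6.** *There is an exact functor $\phi\colon\mathcal P_{pd}\to\mathcal P_d$ with a natural isomorphism $\phi(G^{(1)})\cong G$.*

This is the Frobenius contraction of Littelmann and Gros–Kaneda [GK1]. We use Donkin's description of it by the Steinberg module [GK2, §2.1]. Step 1 below is a classical construction of that module, going back to Curtis (compare [J, II.3]).

*Proof.* Fix $n\ge\max(pd,2)$. By (F2) we may work with polynomial $GL_n$-modules. Write $\mathfrak g=\mathfrak{gl}_n=\mathfrak n^-\oplus\mathfrak t\oplus\mathfrak n^+$, with matrix units $E_{ij}$, and write $u(\cdot)$ for restricted enveloping algebras.

Give $E_{ij}$ the height $|i-j|$. The algebra $u(\mathfrak n^\pm)$ has a unique PBW monomial of maximal height, namely $\omega_\pm=\prod E_{ij}^{p-1}$, the product over all matrix units in $\mathfrak n^\pm$. It spans the weight space of $u(\mathfrak n^\pm)$ of weight $\pm\sigma$, where
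$$\sigma=(p-1)(n-1,\,n-3,\,\dots,\,1-n).$$
Multiplication by $\mathfrak n^\pm$ raises height. So $\omega_\pm$ is invariant, and every nonzero left ideal contains a nonzero invariant. By (F3), $\omega_\pm$ spans the invariants, and therefore it lies in every nonzero left ideal of $u(\mathfrak n^\pm)$.

*Step 1: the Steinberg module.* Put
$$v=\bigotimes_{i=1}^{n-1}(e_1\wedge\dots\wedge e_i)^{\otimes(p-1)}\ \in\ \bigotimes_{i=1}^{n-1}(\Lambda^ik^n)^{\otimes(p-1)}.$$
The line $kv$ is stable under upper triangular matrices and has weight $\lambda=(p-1)(n-1,\dots,1,0)$. Let $L=u(\mathfrak g)v=u(\mathfrak n^-)v$.

We claim that $L$ is a $GL_n$-submodule. This can be checked over $\bar k$. Since $GL_n$ normalizes $\mathfrak g$, it suffices to show that $gv\in L$ for $g$ in a generating set of the group. This is clear for upper triangular $g$. The remaining generators $1+tE_{i+1,i}$ move only the $p-1$ factors $e_1\wedge\dots\wedge e_i$, and expanding gives
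$$(1+tE_{i+1,i})\cdot v=\sum_{m=0}^{p-1}\frac{t^m}{m!}\,E_{i+1,i}^m\,v\ \in L.$$
Here the left side uses the group action and the right side uses the action of $u(\mathfrak g)$. This proves the claim.

Let $w$ be the antidiagonal permutation matrix. The vector $wv\in L$ is nonzero and has weight $\lambda-\sigma$, so $\omega_-v\ne0$. Hence the annihilator of $v$ in $u(\mathfrak n^-)$ is zero. Thus $L$ is free over $u(\mathfrak n^-)$ on $v$. Applying $w$ shows that $L$ is also free over $u(\mathfrak n^+)$ on $wv$.

*Step 2: an exact functor.* For a polynomial module $M$ of degree $pd$, put
$$\Phi(M)=\operatorname{Hom}_{\mathfrak g}(L,L\otimes M).$$
This is a rational $GL_n$-module on which $\mathfrak g$ acts as zero.

By Step 1 and PBW, $L=u(\mathfrak g)\otimes_{u(\mathfrak t\oplus\mathfrak n^+)}kv$. Therefore $f\mapsto f(v)$ identifies $\Phi(M)$ with the sum of the weight spaces of $(L\otimes M)^{\mathfrak n^+}$ whose weights are congruent to $\lambda$ modulo $p$.

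By (F3), $L\otimes M$ is free over $u(\mathfrak n^+)$ on a basis of $wv\otimes M$. Therefore $m\mapsto\omega_+(wv\otimes m)$ is an isomorphism $M\to(L\otimes M)^{\mathfrak n^+}$.

Both maps add $\lambda$ to weights. Together they give a natural, weight-preserving isomorphism of vector spaces
$$\Phi(M)\cong\bigoplus_{\mu\in\mathbb Z^n}M_{p\mu}.\tag{3}$$
In particular, $\Phi$ is exact.

If $M=\mathrm{Fr}^*N$, then $m\mapsto(l\mapsto l\otimes m)$ is a natural injective $GL_n$-map $M\to\Phi(M)$. All weights of $M$ are divisible by $p$, so this map is bijective by (3). Hence
$$\Phi(\mathrm{Fr}^*N)\cong \mathrm{Fr}^*N.\tag{4}$$

*Step 3: $\Phi(M)$ is the twist of a polynomial module.* Let $c$ be a matrix coefficient of $\Phi(M)$, and write $c=h/\det^s$ with $h$ a polynomial and $s\geq0$ minimal. By (3), the weights of $\Phi(M)$ have nonnegative entries with sum $pd$. So for all $a,b\in GL_n(\bar k)$, the function $c(a\operatorname{diag}(t_1,\dots,t_n)\,b)$ is a polynomial in the $t_i$. If $s>0$, it follows that $h$ vanishes on every singular matrix. Then the irreducible polynomial $\det$ divides $h$, contradicting minimality. So $c$ is a polynomial, homogeneous of degree $pd$.

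Since $\mathfrak g$ acts as zero, all left invariant vector fields kill $c$. Thus its partial derivatives vanish, and $c$ is a polynomial in the $g_{ij}^p$.

The map $\mathrm{Fr}^*$ is injective on polynomials. So $\Phi(M)=\mathrm{Fr}^*\phi(M)$ for a unique polynomial module structure $\phi(M)$ of degree $d$ on the same vector space. For the same reason, $\mathrm{Fr}^*$ is fully faithful on modules. Hence $\phi$ is a functor. It is exact by (3), and $\phi(\mathrm{Fr}^*N)\cong N$ naturally by (4). ∎

## 5. Proofs of the theorems

**Proof of Theorem 2.** Let $F\to J$ be a quasi-isomorphism to a bounded below complex of injectives, so that $\mathbf KF=KJ$. By Proposition 5, and because $T$ preserves quasi-isomorphisms, we have quasi-isomorphisms
$$TF\longrightarrow TJ\xleftarrow{\ \varepsilon\ }(KJ)^{(1)}.$$
Applying the exact functor $\phi$ gives quasi-isomorphisms
$$\phi(TF)\longrightarrow\phi(TJ)\longleftarrow KJ.$$
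The map $\varepsilon$ is natural for chain maps, and $J$ depends functorially on $F\in D^b(\mathcal P_{pd})$ up to homotopy. So the resulting isomorphisms in the derived categories are natural in $F$. Finally, $\phi(TF)$ is bounded, so $\mathbf K$ restricts to the bounded derived categories, where it is $\mathbf K_1$. ∎

**Proof of Theorem 1.** Theorem 2, formula (2) and Lemma 6 give, naturally in the bounded complex $G$,
$$\mathbf K_1(G^{(1)})\cong\phi\big(T(G^{(1)})\big)=\phi\big((G_{A_1})^{(1)}\big)\cong G_{A_1}.\tag{5}$$

We now use induction on $r$, the case $r=0$ being trivial. Adjoints compose, so $\mathbf K_r=\mathbf K_{r-1}\mathbf K_1$. Put $B=A_1^{(r-1)}$. It has one basis vector in each degree $2p^{r-1}i$ with $0\le i<p$, so $B\otimes A_{r-1}\cong A_r$. Apply (5) to $G^{(r-1)}$, then use (1) and the induction hypothesis for the complex $G_B$:
$$\mathbf K_r(G^{(r)})\cong\mathbf K_{r-1}\big((G^{(r-1)})_{A_1}\big)=\mathbf K_{r-1}\big((G_B)^{(r-1)}\big)\cong(G_B)_{A_{r-1}}\cong G_{A_r}.$$
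Each step is natural in $G\in D^b(\mathcal P_d)$.

For $F,G\in\mathcal P_d$, adjunction now gives natural isomorphisms
$$\operatorname{Ext}^m(F^{(r)},G^{(r)})\cong\operatorname{Hom}_{D^b(\mathcal P_d)}(F,G_{A_r}[m])=\bigoplus_{s+t=m}\operatorname{Ext}^s(F,G_{A_r}^t).\qquad∎$$

## 6. Remarks

**Inputs of earlier proofs become consequences.** Taking $F=G=I$, the identity functor, recovers the Friedlander–Suslin computation $\operatorname{Ext}^*(I^{(r)},I^{(r)})\cong A_r$ as graded vector spaces. Taking $F=\Gamma^d$ gives $\operatorname{Ext}^*((\Gamma^d)^{(r)},G^{(r)})\cong G(A_r)$. Injectivity of the twist on Ext groups in $\mathcal P_d$ follows at once from Lemma 6.

**Theorem 2 also applies to untwisted functors.** For example, take $F=\Lambda^p$. In $\Lambda^p(X\otimes k^n)$, the $GL_n$-weight spaces of weight divisible by $p$ are the $n$ lines $\Lambda^p(X\otimes e_i)$. They have $X$-degree $p(p-1)/2$, so they lie in $T^{p-1}F$. By (3), the complex $\phi(TF)$ consists of $I$ in degree $p-1$. We recover the known formula $\mathbf K_1(\Lambda^p)\cong I[1-p]$.
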